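\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The classification of commutative semifields of prime dimension over large fields of odd order}
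\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a prime and let $q>2n^4$ be odd. We prove that every commutative
semifield of dimension $n$ over $\F_q$ is isotopic to a finite field or to a
twisted field of Albert. In particular, for odd primes $n$ and $p>2n^4$ there are
exactly $(n+1)/2$ non-isotopic commutative semifields of order $p^n$, and we show
that they coordinatize all self-dual translation planes of that order.
Menichetti [Geom.\ Dedicata \textbf{63} (1996)] asserted such a classification for
all semifields of prime dimension, but Nagy and Zhou (2026) disproved his statement
with non-commutative examples. Our proof rests on a description of all symmetric
matrices of linear forms with determinant $z_1z_2\cdots z_n$. It also characterizes
the commutative twisted fields in every dimension and for every odd $q$.
\end{abstract}

\maketitle

\section{Introduction}

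This paper determines the number $N_{p^n}$ of isotopy classes of commutative
semifields of order $p^n$ when $n$ is prime and $p$ is large. For odd primes $n$
and $p$ with $p>2n^4$, we obtain
\[
  N_{p^n}=\frac{n+1}{2}.
\]
The count comes from a classification. If $n$ is prime and $q>2n^4$ is an odd prime
power, then every commutative semifield of dimension $n$ over $\F_q$ is strongly
isotopic to $\F_{q^n}$ with one of the multiplications
\[
  X\ast Y=X^{q^k}Y+XY^{q^k},\qquad 0\le k\le \frac{n-1}{2}.
\]
These are the finite field and the commutative twisted fields of Albert
\cite{Albert52}. Equivalently, every $\F_q$-quadratic planar mapping of $\F_{q^n}$ is
equivalent to a monomial.

The growth of $N_{p^n}$ is a central question about commutative semifields of odd
order (see \cite{Pott16}). Zhou and Pott \cite{ZP13} gave a lower bound that is
quadratic in $n$ for suitable even $n$. G\"olo\u{g}lu and K\"olsch \cite{GK} then proved
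\[
  N_{p^n}\ge \frac{(\sigma(n)-1)(p^{n/4}-1)}{2n}
\]
for $4\mid n$, where $\sigma(n)$ is the odd part of $n$. They pointed out that no
such bound can hold for all $p$ and $n$, citing Menichetti
\cite[Corollary 33]{Menichetti96}. According to that corollary, every semifield of
prime dimension over a sufficiently large field is isotopic to a field or a
generalized twisted field. The case of dimension five was a conjecture of Kaplansky
\cite{Kaplansky}.

Nagy and Zhou \cite{NZ} recently showed that Menichetti's proof has gaps and that
his statement is false in every prime dimension $n\ge5$. His earlier classification
in dimension three \cite{Menichetti77} is not affected. None of the counterexamples
has a commutative semifield in its Knuth orbit, so the commutative case was left
without either a proof or a counterexample. We settle it in odd characteristic, for
all primes $n$ and with an explicit polynomial bound on $q$.

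The first step of the proof follows Menichetti: a determinant attached to the
semifield has no rational zeros, so for large $q$ and prime $n$ it splits into linear
factors. The examples of \cite{NZ} show that a split determinant alone does not force
a twisted field. We work with the determinant of the \emph{symmetric} matrices attached
to a commutative semifield, and the main step is to find all symmetric matrices of
linear forms with determinant $z_1\cdots z_n$. On each hyperplane $z_i=0$ the adjugate
of such a matrix has a square root, and two of these square roots agree up to sign
where their hyperplanes meet. Signs are insensitive to rescaling the variables. From
this we deduce that, in a suitable basis, every entry of the matrix is a monomial.
The idea of recovering a symmetric matrix from a square root of its adjugate is
classical. It goes back to Hesse and Dixon \cite{Dixon} and underlies the link between
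symmetric determinants and theta characteristics \cite{Beauville}. See \cite{Harris} for
theta characteristics on singular curves and \cite{KV} for determinantal representations
of reducible hypersurfaces. Our argument is elementary and uses no results of that theory.

Section~\ref{sec_prelim} fixes the terminology. Section~\ref{sec_det} introduces the
determinant form and describes how it factors. The symmetric matrices with determinant
$z_1\cdots z_n$ are found in Section~\ref{sec_method} (Theorem~\ref{thm_cycles}).
In Section~\ref{sec_class} we characterize the twisted fields in every dimension
(Theorem~\ref{thm_char}) and prove the main result (Theorem~\ref{thm_main}).
The isotopy classes are counted in Section~\ref{sec_count} (Corollary~\ref{cor_count}),
and the self-dual translation planes are classified in Section~\ref{sec_planes}
(Theorem~\ref{thm_planes}). Section~\ref{sec_remarks} discusses the hypotheses and
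what remains open.

\section{Preliminaries}\label{sec_prelim}

Throughout, $q$ is a power of an odd prime $p$, and $n\ge2$. A \textbf{pre-semifield of
dimension $n$ over $\F_q$} is an $n$-dimensional $\F_q$-vector space with an
$\F_q$-bilinear multiplication $\ast$ such that $x\ast y=0$ only if $x=0$ or $y=0$.
Multiplication by a nonzero element on either side is then a bijection. A
\textbf{semifield} is a pre-semifield with an identity element. Every finite semifield
of order $p^n$ has dimension $n$ over $\F_p$ in this sense.

An \textbf{isotopism} from $\P_1=(V_1,+,\ast_1)$ to $\P_2=(V_2,+,\ast_2)$ is a triple
$(N,L,M)$ of additive bijections $V_1\to V_2$ with
\[
  N(x\ast_1y)=L(x)\ast_2M(y).
\]
It is \textbf{strong} if $L=M$. Every pre-semifield is isotopic to a semifield, and every
commutative pre-semifield is strongly isotopic to a commutative semifield \cite{Knuth65}.
We may therefore work with pre-semifields.

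An $\F_q$-quadratic mapping of $\F_{q^n}$ is one of the form
$F(X)=\sum_{i,j}a_{ij}X^{q^i+q^j}$. For $q=p$ these are the Dembowski-Ostrom
polynomials. The mapping $F$ is \textbf{planar} if $F(X+Y)-F(X)-F(Y)$ is a
pre-semifield multiplication. Two mappings $F,G$ are \textbf{equivalent} if
$F=L_1\circ G\circ L_2$ for additive bijections $L_1,L_2$.

\begin{notation}\leavevmode
\begin{itemize}
\item $\F=\F_{q^n}$, and $\Tr$ is the trace from $\F$ to $\F_q$.
\item $\K$ is an algebraic closure of $\F$.
\item For a polynomial or matrix $H$ over $\K$, we obtain its \textbf{conjugate}
$H^{(i)}$ by raising all coefficients to the power $q^i$. The variables are unchanged.
\item A \textbf{form} is a homogeneous polynomial. The zero polynomial is a form of every degree.
\item Vectors are columns, and $e_1,\dots,e_n$ is the standard basis of $\Z^n$.
\end{itemize}
\end{notation}

We call a linear form $\lambda=\sum_j\beta_jz_j$ with coefficients in $\F$ a
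\textbf{basis form} if $\beta_1,\dots,\beta_n$ is a basis of $\F$ over $\F_q$, that is, if
$\lambda:\F_q^n\to\F$ is a bijection. This holds if and only if
$\lambda^{(0)},\dots,\lambda^{(n-1)}$ are linearly independent over $\K$
\cite[Corollary 2.38]{LN}. Note that $\lambda^{(i)}(z)=\lambda(z)^{q^i}$ for $z\in\F_q^n$.

We need two results on zeros of polynomials.

\begin{theorem}[Chevalley, see {\cite[Corollary 6.6]{LN}}]\label{thm_chev}
A form over $\F_q$ of degree $d$ in $n$ variables, with $0<d<n$, has a zero in
$\F_q^n\setminus\{0\}$.
\end{theorem}

\begin{theorem}[Cafure and Matera {\cite[Theorem 5.4]{CaMa}}]\label{thm_cama}
Let $f\in\F_q[z_1,\dots,z_m]$ be absolutely irreducible of degree $d$. If $q>2d^4$, then
$f$ has a zero in $\F_q^m$.
\end{theorem}

\section{The determinant form of a pre-semifield}\label{sec_det}

Let $\P=(\F_q^n,+,\ast)$ be a pre-semifield of dimension $n$ over $\F_q$, not necessarily
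commutative. There are $n\times n$ matrices $A_1,\dots,A_n$ over $\F_q$ such that
the $j$-th coordinate of $x\ast y$ is $x^TA_jy$. Put
\[
  A(z)=z_1A_1+\dots+z_nA_n,\qquad\text{so that}\qquad z^T(x\ast y)=x^TA(z)y.
\]
The \textbf{determinant form} of $\P$ is
\[
  D_\P(z)=\det A(z)\in\F_q[z_1,\dots,z_n].
\]
Up to a change of coordinates it is the trace determinant form of \cite{NZ}.
The pre-semifield is commutative exactly when $A(z)$ is symmetric. In that case the
matrices $A(z)$ define the symplectic spread that corresponds to $\P$ \cite{Kantor03}.

Suppose that $(N,L,M)$ is an $\F_q$-linear isotopism from $\P$ to a pre-semifield $\P'$
with matrix $A'(z)$. Then $A(N^Tz)=L^TA'(z)M$, and so
\begin{equation}\label{eq_inv}
  D_\P(N^Tz)=\det(L)\det(M)\,D_{\P'}(z)
\end{equation}
as polynomials. In particular, the degrees of the absolutely irreducible factors of
$D_\P$ do not depend on the choice of coordinates.

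\subsection{Finite fields and Albert's twisted fields $\A_k$}\label{sec_albert}
Let $k\in\Z/n\Z$ have odd additive order $m=n/\gcd(k,n)$. We write $\A_k=(\F,+,\ast_k)$, where
\[
  X\ast_kY=X^{q^k}Y+XY^{q^k}.
\]
This is a commutative pre-semifield. Indeed, if $X\ast_kY=0$ with $XY\ne0$, then $U=X/Y$
satisfies $U^{q^k}=-U$, and applying this $m$ times gives $U=-U$. Its planar
mapping is $X^{q^k+1}$. The pre-semifield $\A_0$ is isotopic to the field $\F$, and the others
are the commutative twisted fields.

To compute the determinant form, identify $\F_q^n$ with $\F$ by a basis form $\ell$, and let
$\lambda$ be the basis form of the trace-dual basis. Then
$z^T(x\ast y)=\Tr\bigl(\lambda(z)(\ell(x)\ast_k\ell(y))\bigr)$, so
\[
  x^TA(z)y=\sum_{i\in\Z/n\Z}\lambda^{(i)}(z)
  \bigl(\ell^{(i+k)}(x)\,\ell^{(i)}(y)+\ell^{(i)}(x)\,\ell^{(i+k)}(y)\bigr).
\]
Both sides are trilinear, so this is an identity of polynomials. Use the $\ell^{(i)}$ as
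coordinates. If $k=0$, the matrix is diagonal with entries $2\lambda^{(i)}$. Otherwise it
is the adjacency matrix of a disjoint union of $m$-cycles with edge weights $\lambda^{(i)}$.
Only the two rotations contribute to the determinant of an odd cycle. In both cases
\begin{equation}\label{eq_albert}
  D_{\A_k}=c\,\lambda^{(0)}\lambda^{(1)}\cdots\lambda^{(n-1)},\qquad c\neq0.
\end{equation}

\subsection{The factors of the determinant form}
The next two lemmas are the starting point of Menichetti's approach \cite{Menichetti96}.
We include their proofs, so that nothing below depends on that paper.

\begin{lemma}\label{lem_factors}
Let $\P$ be a pre-semifield of dimension $n$ over $\F_q$.
\begin{enumerate}[(i)]
\item $D_\P$ has no zero in $\F_q^n\setminus\{0\}$.
\item Up to a constant, $D_\P$ is the product of the distinct conjugates of one absolutely
irreducible form. In particular, the degree of this form divides $n$.
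\item If $D_\P$ has a linear factor over $\K$, then
$D_\P=c\,\lambda^{(0)}\cdots\lambda^{(n-1)}$ for a basis form $\lambda$ and a constant $c\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $A(z)y=0$ with $y,z\in\F_q^n$ and $y\neq0$. Then $z^T(x\ast y)=0$ for all $x$.
Since $x\mapsto x\ast y$ is surjective, $z=0$.

(ii) Let $H$ be an absolutely irreducible factor of $D_\P$, scaled so that one of its
coefficients is $1$. Its distinct conjugates are pairwise non-proportional and divide $D_\P$.
Their product is thus a form over $\F_q$ that divides $D_\P$. By (i) and
Theorem~\ref{thm_chev}, it has degree $n$.

(iii) Take $H=\lambda$ linear in the proof of (ii). It has exactly $n$ conjugates, so its
coefficients lie in $\F$. By (i) they are linearly independent over $\F_q$.
\end{proof}

\begin{lemma}\label{lem_split}
Let $n$ be prime and $q>2n^4$. Then the determinant form of every pre-semifield of
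dimension $n$ over $\F_q$ has a linear factor over $\K$.
\end{lemma}
\begin{proof}
Otherwise $D_\P$ is absolutely irreducible by Lemma~\ref{lem_factors} (ii). Then
$D_\P(1,z_2,\dots,z_n)$ is absolutely irreducible of degree $n$, and it has a zero over
$\F_q$ by Theorem~\ref{thm_cama}. This contradicts Lemma~\ref{lem_factors} (i).
\end{proof}

\section{A method to determine symmetric matrices with split determinant}\label{sec_method}

This section uses only that $\K$ is algebraically closed and of characteristic different
from $2$. We fix the following setting.

\begin{notation}\leavevmode
\begin{itemize}
\item $A=z_1A_1+\dots+z_nA_n$, where the $A_i$ are symmetric $n\times n$ matrices over $\K$, and
\[
  \det A=c\,z_1z_2\cdots z_n,\qquad c\in\K^\times.
\]
\item $B=\adj A$. It is symmetric, its entries are forms of degree $n-1$, and $AB=BA=(\det A)I$.
\item $w_1,\dots,w_n$ are variables with $w_i^2=z_i$. Thus $S=\K[z_1,\dots,z_n]$ is a subring
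of $\K[w_1,\dots,w_n]$.
\item $S_i\subset S$ is the ring of polynomials that do not involve $z_i$.
\item For a polynomial, vector or matrix $f$, we obtain $f|_i$ by setting $w_i=0$, and hence $z_i=0$.
\item $w^\alpha=w_1^{\alpha_1}\cdots w_n^{\alpha_n}$ for $\alpha\in\Z^n$, and
$\mathbf 1=e_1+\dots+e_n$.
\end{itemize}
\end{notation}

\subsection{Square roots of the adjugate}
We begin with a gluing statement.

\begin{lemma}\label{lem_glue}
For $1\le i\le n$ let $g_i\in S_i$ be a form of degree $n-1$ in $z$, and assume
$g_i|_j=g_j|_i$ for all $i\neq j$. Then there is exactly one form $g\in S$ of degree $n-1$
with $g|_i=g_i$ for all $i$. Every monomial of $g$ occurs in some $g_i$.
\end{lemma}
\begin{proof}
A monomial of degree $n-1$ omits at least one variable $z_i$. Its coefficient in $g$ has to be
its coefficient in $g_i$. The hypothesis says that this value is the same for all omitted variables.
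\end{proof}

\begin{lemma}\label{lem_roots}
For each $i$ there are a monomial $\mu_i$ in the variables $w_j$, $j\ne i$, and a nonzero
vector $u_i$ of length $n$ with the following properties.
\begin{enumerate}[(i)]
\item The entries of $u_i$ lie in $\mu_iS_i$ and are forms of degree $n-1$ in $w$.
\item $B|_i=u_iu_i^T$ and $u_i^TA|_i=0$.
\item For all $i<j$ there is a sign $\epsilon_{ij}\in\{\pm1\}$ with
$u_i|_j=\epsilon_{ij}\,u_j|_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Jacobi's formula for the derivative of a determinant gives
$\tr(BA_i)=\partial(\det A)/\partial z_i$. Setting $z_i=0$, we get
\begin{equation}\label{eq_jacobi}
  \tr(B|_i\,A_i)=c\prod_{j\neq i}z_j .
\end{equation}
Hence $B|_i\ne0$. Since $A|_i$ is singular, it has rank $n-1$ over the field of fractions of
$S_i$, and $B|_iA|_i=0$ shows that $B|_i$ has rank one.

The ring $S_i$ has unique factorization, so the column space of $B|_i$ is spanned by a vector
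$v\in S_i^n$ whose entries have no common factor. By symmetry, $B|_i=h\,vv^T$ for a rational
function $h$. All the diagonal entries $hv_s^2$ are polynomials. A prime factor of the reduced
denominator of $h$ would therefore divide every $v_s$, and we conclude that $h\in S_i$.
Now Eq.~\eqref{eq_jacobi} reads
\[
  h\cdot v^TA_iv=c\prod_{j\ne i}z_j .
\]
Thus $h$ is a constant multiple of a monomial in the $z_j$, $j\ne i$. After rescaling $v$ we have
$h=\mu_i^2$ for a monomial $\mu_i$ in the $w_j$, $j\neq i$.

Put $u_i=\mu_iv$. Then $B|_i=u_iu_i^T$, and $B|_iA|_i=0$ gives $u_i^TA|_i=0$. The square of each
entry of $u_i$ is a form of degree $2(n-1)$ in $w$, so the entry itself is a form of degree $n-1$.
This proves (i) and (ii).

For (iii), the vectors $a=u_i|_j$ and $b=u_j|_i$ satisfy $aa^T=(B|_i)|_j=bb^T$. If $a=0$, the
diagonal entries show that $b=0$, and we take $\epsilon_{ij}=1$. Otherwise choose $s$ with
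$a_s\ne0$. Then $a_s=\epsilon_{ij}b_s$ for a sign $\epsilon_{ij}$, and comparing the $s$-th
columns gives $a=\epsilon_{ij}b$.
\end{proof}

Let $W$ be the $\K$-vector space of all tuples $f=(f_1,\dots,f_n)$ such that
\begin{enumerate}
\item[(W1)] $f_i$ lies in $\mu_iS_i$ and is a form of degree $n-1$ in $w$, for all $i$;
\item[(W2)] $f_i|_j=\epsilon_{ij}\,f_j|_i$ for all $i<j$.
\end{enumerate}
The space $W$ depends only on the monomials $\mu_i$ and the signs $\epsilon_{ij}$. The next lemma,
which is the key to the method, shows that it nevertheless determines the vectors $u_i$ up to a
common change of basis.

\begin{lemma}\label{lem_key}
The linear map
\[
  \Phi:\K^n\to W,\qquad a\mapsto(a^Tu_1,\dots,a^Tu_n),
\]
is a bijection.
\end{lemma}
\begin{proof}
The image lies in $W$ by Lemma~\ref{lem_roots}. If $\Phi(a)=0$, then
$(a^TB)|_i=a^Tu_iu_i^T=0$ for all $i$. The uniqueness in Lemma~\ref{lem_glue} gives $a^TB=0$.
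Multiplying by $A$, we get $a=0$.

Now let $f\in W$, and consider the row vectors $g_i=f_iu_i^T$. Their entries lie in
$\mu_i^2S_i\subseteq S_i$ and are forms of degree $n-1$ in $z$. For $i<j$ we have
\[
  g_i|_j=\epsilon_{ij}^2\,g_j|_i=g_j|_i .
\]
By Lemma~\ref{lem_glue} there is a row vector $g$ of forms of degree $n-1$ in $z$ with
$g|_i=g_i$ for all $i$. Then $(gA)|_i=f_iu_i^TA|_i=0$. So every entry of $gA$ is a form of
degree $n$ that is divisible by each of $z_1,\dots,z_n$. It follows that
\[
  gA=(\det A)\,a^T
\]
for a constant vector $a\in\K^n$. Multiplying by $B$ gives $g=a^TB$. Setting $z_i=0$, we obtain
$f_iu_i^T=(a^Tu_i)u_i^T$. As $u_i\neq0$, this means $f_i=a^Tu_i$ for all $i$, that is, $f=\Phi(a)$.
\end{proof}

\subsection{A theorem on systems of quadratic forms}
We first use Lemma~\ref{lem_key} to make all entries of $A$ monomials.

\begin{lemma}\label{lem_mono}
There are $P\in\GL(n,\K)$, a symmetric matrix $E\in\GL(n,\K)$ and vectors
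$\gamma_1,\dots,\gamma_n\in\Z^n$ such that $A'=P^{-1}AP^{-T}$ has the entries
\[
  A'_{st}=E_{st}\,w^{\gamma_s+\gamma_t}.
\]
\end{lemma}
\begin{proof}
Let $f\in W$ and let $w^\alpha$ be a monomial. Delete from every $f_i$ all terms except the one
in $w^\alpha$. The resulting tuple still satisfies (W1), because $\mu_iS_i$ is spanned by monomials.
It still satisfies (W2), because (W2) compares coefficients of equal monomials. Hence $W$ is spanned by
tuples that involve a single monomial.

By Lemma~\ref{lem_key}, $\dim W=n$. So $W$ has a basis $f^{1},\dots,f^{n}$ such that all
components of $f^{s}$ are constant multiples of one monomial $w^{\alpha_s}$. Let $P$ be the invertible
matrix whose $s$-th column is $\Phi^{-1}(f^{s})$. For all $i,s,t$ we have
\[
  (P^TBP)_{st}\big|_i=f^{s}_i\,f^{t}_i\in\K\,w^{\alpha_s+\alpha_t}.
\]
By the last assertion of Lemma~\ref{lem_glue}, $(P^TBP)_{st}=C_{st}w^{\alpha_s+\alpha_t}$ for
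constants $C_{st}$. In other words, $P^TBP=\Delta C\Delta$ with
$\Delta=\diag(w^{\alpha_1},\dots,w^{\alpha_n})$. The matrix $C$ is symmetric, and it is invertible
since $\det B\ne0$. Therefore
\[
  A'=(\det A)\,(P^TBP)^{-1}=c\,w^{2\cdot\mathbf 1}\,\Delta^{-1}C^{-1}\Delta^{-1}.
\]
Take $E=cC^{-1}$ and $\gamma_s=\mathbf 1-\alpha_s$.
\end{proof}

We can now determine $A$ completely.

\begin{theorem}\label{thm_cycles}
Let $A_1,\dots,A_n$ be symmetric $n\times n$ matrices over $\K$ with
$\det(\sum_iz_iA_i)=c\,z_1\cdots z_n$ and $c\neq0$. Then there are linearly independent linear
forms $\ell_1,\dots,\ell_n$, constants $c_1,\dots,c_n\in\K^\times$, and a permutation $\pi$ of
$\{1,\dots,n\}$ whose cycles all have odd length, such that
\[
  x^TA_ix=c_i\,\ell_i(x)\,\ell_{\pi(i)}(x)\qquad\text{for all } i.
\]
\end{theorem}
\begin{proof}
We keep the notation of Lemma~\ref{lem_mono}. The entries of $A'$ are linear forms in $z$, so
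\begin{equation}\label{eq_edge}
  E_{st}\neq0\quad\Longrightarrow\quad \gamma_s+\gamma_t\in\{2e_1,\dots,2e_n\}.
\end{equation}
The determinant $\det A'=\det(E)\,w^{2\sum_s\gamma_s}$ is a nonzero multiple of $z_1\cdots z_n$.
Thus $\sum_s\gamma_s=\mathbf 1$.

Since $\det E\ne0$, there is a permutation $\pi$ with $E_{s,\pi(s)}\ne0$ for all $s$. The $n$ vectors
$\gamma_s+\gamma_{\pi(s)}$ lie in $\{2e_1,\dots,2e_n\}$ and add up to $2\cdot\mathbf 1$. Hence each $2e_i$
occurs exactly once. After permuting the columns of $P$, we may assume
\[
  \gamma_s+\gamma_{\pi(s)}=2e_s\qquad\text{for all }s.
\]
An alternating sum of $l$ consecutive such equations gives
\begin{equation}\label{eq_tele}
  \gamma_s-(-1)^l\gamma_{\pi^l(s)}=2\sum_{j=0}^{l-1}(-1)^je_{\pi^j(s)} .
\end{equation}
Let $m$ be the length of the cycle of $\pi$ through $s$, and take $l=m$. The right hand side of
Eq.~\eqref{eq_tele} is nonzero. So $m$ is odd, and
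\[
  \gamma_s=\sum_{j=0}^{m-1}(-1)^je_{\pi^j(s)} .
\]

Suppose now that $E_{st}\ne0$. If $s$ and $t$ were in different cycles, then $\gamma_s+\gamma_t$ would
have an odd coordinate, contrary to \eqref{eq_edge}. So they lie in one cycle, of odd length $m$. After
exchanging $s$ and $t$ if necessary, $t=\pi^l(s)$ with $l$ odd and $1\le l\le m$. (If $s=t$, take $l=m$.)
By Eq.~\eqref{eq_tele}, the vector $\gamma_s+\gamma_t$ has exactly $l$ nonzero coordinates. Then
\eqref{eq_edge} forces $l=1$.

The only nonzero entries of $A'$ are therefore $A'_{s,\pi(s)}=A'_{\pi(s),s}=E_{s,\pi(s)}z_s$.
Let $\ell_s(x)$ be the $s$-th coordinate of $P^Tx$. From $A=PA'P^T$ we get
\[
  x^TAx=\sum_{s=1}^n c_s\,z_s\,\ell_s(x)\,\ell_{\pi(s)}(x),
\]
where $c_s=E_{ss}$ if $\pi(s)=s$, and $c_s=2E_{s,\pi(s)}$ otherwise. Comparing the coefficients of $z_i$
finishes the proof.
\end{proof}

\section{The commutative semifields of prime dimension}\label{sec_class}

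We now descend from $\K$ to $\F_q$. The first theorem holds for every $n$ and every odd $q$.

\begin{theorem}\label{thm_char}
Let $\P$ be a commutative pre-semifield of dimension $n$ over $\F_q$. The following are equivalent.
\begin{enumerate}[(i)]
\item $D_\P$ has a linear factor over $\K$.
\item There is an $\F_q$-linear strong isotopism from $\P$ to $\A_k$, for some $k$ with $n/\gcd(k,n)$ odd.
\end{enumerate}
\end{theorem}
\begin{proof}
That (ii) implies (i) follows from Eqs.~\eqref{eq_inv} and \eqref{eq_albert}.

Assume (i). By Lemma~\ref{lem_factors} (iii), $D_\P=c\prod_{i\in\Z/n\Z}\lambda^{(i)}$ for a basis form
$\lambda=\sum_j\beta_jz_j$. Let $\delta_1,\dots,\delta_n$ be the trace-dual basis of $\beta_1,\dots,\beta_n$.
Then $z_j=\sum_i\delta_j^{q^i}\lambda^{(i)}$, and so
\[
  A(z)=\sum_{i\in\Z/n\Z}\lambda^{(i)}(z)\,G^{(i)},\qquad\text{where } G=\sum_j\delta_jA_j .
\]
The $\lambda^{(i)}$ are linearly independent and can serve as the variables in Theorem~\ref{thm_cycles}.
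Writing $Q(x)=x^TGx$, we obtain
\begin{equation}\label{eq_conj}
  Q^{(i)}=c_i\,\ell_i\,\ell_{\pi(i)}\qquad(i\in\Z/n\Z),
\end{equation}
where the $\ell_i$ are linearly independent and all cycles of $\pi$ are odd.

Let $\Gamma$ be the graph whose $n$ vertices are the lines $\K\ell_i$, and in which each $Q^{(i)}$ is an edge
joining its two linear factors. By Eq.~\eqref{eq_conj}, $\Gamma$ is a disjoint union of odd cycles, where a
loop counts as a cycle of length one. By unique factorization, conjugation $H\mapsto H^{(1)}$ permutes the
vertices. It induces an automorphism of $\Gamma$ that permutes the edges cyclically.

Every vertex is thus in the orbit of one of the two ends of the edge $Q$. If these two orbits were different,
then every edge would join one orbit to the other, and $\Gamma$ would be bipartite. This is impossible,
since $\Gamma$ contains an odd cycle. So the $n$ vertices form a single orbit.

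Let $\ell$ be a linear factor of $Q$, scaled so that one of its coefficients is $1$. Then $\ell^{(n)}=\ell$, and
$\ell^{(0)},\dots,\ell^{(n-1)}$ are, in some order, nonzero multiples of the $\ell_i$. Hence $\ell$ is a basis form.
The other factor of $Q$ is proportional to some $\ell^{(k)}$, so
\[
  Q=b\,\ell\,\ell^{(k)}\qquad\text{with } b\in\F^\times .
\]
The edges of $\Gamma$ join $\K\ell^{(i)}$ to $\K\ell^{(i+k)}$. Its components have $n/\gcd(k,n)$ vertices,
so this number is odd. Finally, polarizing $Q$ and evaluating at $x,y\in\F_q^n$ gives
\[
  \frac2b\sum_j\delta_j\,(x\ast y)_j=\frac2b\,x^TGy=\ell(x)^{q^k}\ell(y)+\ell(x)\,\ell(y)^{q^k}.
\]
Thus $(N,\ell,\ell)$ with $N(v)=(2/b)\sum_j\delta_jv_j$ is an $\F_q$-linear strong isotopism from $\P$ to $\A_k$.
\end{proof}

The main result follows.

\begin{theorem}\label{thm_main}
Let $n$ be a prime and let $q>2n^4$ be an odd prime power. Every commutative pre-semifield of dimension $n$
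over $\F_q$ is strongly isotopic, by an $\F_q$-linear isotopism, to $\A_k$ for some $0\le k\le(n-1)/2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_split} and Theorem~\ref{thm_char}, it is strongly isotopic to some $\A_k$ with $k$ of odd
order in $\Z/n\Z$. For $n=2$ this means $k=0$. For odd $n$, the identity
$(X\ast_kY)^{q^{n-k}}=X\ast_{n-k}Y$ allows us to replace $k$ by $n-k$.
\end{proof}

We restate this for planar mappings and for quadratic bijections of projective spaces. The latter were studied
for $n=3$ in \cite{GK26}.

\begin{corollary}\label{cor_planar}
Let $n$ be a prime, let $q>2n^4$ be odd, and let $F$ be an $\F_q$-quadratic mapping of $\F_{q^n}$. Assume either
that $F$ is planar, or that $F$ has no nonzero root and induces a bijection of the projective space
$\F_{q^n}^\times/\F_q^\times$. Then $F$ is equivalent to $X^{q^k+1}$ for some $0\le k\le(n-1)/2$.
\end{corollary}
\begin{proof}
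Let $X\ast Y=F(X+Y)-F(X)-F(Y)$. If $F$ is planar, apply Theorem~\ref{thm_main} and set $Y=X$. We show that the
second assumption implies the first. If $X\ast Y=0$, then $F(X+Y)=F(X-Y)$. If this value is zero, then $X=Y=0$.
Otherwise $X-Y=a(X+Y)$ for some $a\in\F_q^\times$, and $a^2=1$ by homogeneity. So $X=0$ or $Y=0$.
\end{proof}

\section{The number of isotopy classes}\label{sec_count}

The isotopisms between twisted fields were determined by Albert \cite{Albert61}. The determinant form gives a
short proof of the case we need.

\begin{lemma}\label{lem_iso}
$\A_k$ and $\A_l$ are isotopic if and only if $l\equiv\pm k\pmod n$.
\end{lemma}
\begin{proof}
We saw above that $\A_k$ and $\A_{-k}$ are isotopic. For the converse, let $q=p^e$. Replacing $(q,n,k,l)$ by
$(p,en,ek,el)$, we may assume $q=p$. Then an isotopism $(N,L,M)$ from $\A_k$ to $\A_l$ is $\F_q$-linear.

By Eqs.~\eqref{eq_inv} and \eqref{eq_albert}, $\lambda(N^Tz)$ is proportional to a conjugate of $\lambda(z)$.
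This says that the adjoint of $N$ with respect to the trace form is a monomial. So $N$ is a monomial as well, say
$N(Z)=aZ^{p^t}$, and
\[
  a\bigl(X^{p^{t+k}}Y^{p^t}+X^{p^t}Y^{p^{t+k}}\bigr)=L(X)^{p^l}M(Y)+L(X)M(Y)^{p^l}.
\]
Regard both sides as functions of $X$ and take their $\F$-span as $Y$ varies. We get
\[
  \bigl\langle X^{p^t},X^{p^{t+k}}\bigr\rangle=\bigl\langle L(X),L(X)^{p^l}\bigr\rangle .
\]
Write $L(X)=\sum_{j\in J}b_jX^{p^j}$ with $J\subseteq\Z/n\Z$ and all $b_j\ne0$. Then $J\cup(J+l)=\{t,t+k\}$.
If $|J|=1$, then $l=\pm k$. If $|J|=2$, then $J+l=J$, so $2l=0$, and $l=0$ because $l$ has odd order. In that
case the left span has dimension two and the right span has dimension one, a contradiction.
\end{proof}

\begin{corollary}\label{cor_count}
Let $n$ be an odd prime and let $q>2n^4$ be odd. There are exactly $(n+1)/2$ isotopy classes of commutative
semifields of dimension $n$ over $\F_q$. In particular, for all primes $p>2n^4$,
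\[
  N_{p^n}=\frac{n+1}{2},
\]
and this is also the number of inequivalent planar Dembowski-Ostrom polynomials over $\F_{p^n}$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm_main} and Corollary~\ref{cor_planar} with Lemma~\ref{lem_iso}. For the last statement,
note that equivalent planar mappings give isotopic pre-semifields.
\end{proof}

\section{Self-dual translation planes}\label{sec_planes}

The plane of a commutative semifield is isomorphic to its dual. We show that, for the orders under
consideration, no other translation plane has this property. We use three classical facts.
\begin{itemize}
\item A finite translation plane whose dual is also a translation plane is coordinatized by a semifield
\cite[Chapter VI]{HP}.
\item The dual of that plane is coordinatized by the opposite multiplication $(x,y)\mapsto y\ast x$ \cite{Knuth65}.
\item Two semifield planes are isomorphic if and only if the semifields are isotopic \cite{Albert60}.
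\end{itemize}

\begin{lemma}\label{lem_opposite}
Let $n$ be odd, and let $\P$ be a pre-semifield of dimension $n$ over $\F_p$ such that $D_\P$ has a linear
factor over $\K$. If $\P$ is isotopic to its opposite, then $\P$ is isotopic to a commutative pre-semifield.
\end{lemma}
\begin{proof}
By assumption there are $N,L,M\in\GL(n,p)$ with
\begin{equation}\label{eq_anti}
  N(x\ast y)=Ly\ast Mx .
\end{equation}
Put $g(x,y)=(Ly,Mx)$. Every odd power of the pair $(N,g)$ satisfies an equation of the same shape. We may
therefore assume that the orders of $N$ and $g$ are powers of $2$. Since $g^2(x,y)=(LMx,MLy)$, the order of $ML$
is then a power of $2$ as well. Also, $(p^n-1)/(p-1)$ is odd, so every element of $2$-power order in
$\F_{p^n}^\times$ lies in $\F_p$.

We first show that $N$ is a scalar. Eq.~\eqref{eq_anti} gives $A(N^Tz)=M^TA(z)^TL$. Hence $D_\P(N^Tz)$ is a nonzero
multiple of $D_\P(z)$. With $\lambda$ as in Lemma~\ref{lem_factors} (iii), it follows that
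$\lambda(N^Tz)=a\lambda^{(t)}(z)$ for some $a\in\F^\times$ and some $t$. Thus $\lambda$ identifies $N^T$ with the map
$Z\mapsto aZ^{p^t}$. Its order is a power of $2$ and $n$ is odd. So $t\equiv0\pmod n$ and $a\in\F_p$, that is, $N=aI$.

Next we show that $ML$ is a scalar. Let $\mathcal N$ be the set of matrices $V$ over $\F_p$ for which there is a matrix
$U$ with $x\ast Vy=Ux\ast y$ for all $x,y$. It is a ring that contains the scalars. If $V\in\mathcal N$ and $Vy=0$ for
some $y\ne0$, then $U=0$, and hence $V=0$. So $\mathcal N$ is a finite division ring, and thus a field. As $\F_p^n$ is a
vector space over $\mathcal N$, this field embeds in $\F_{p^n}$. Applying Eq.~\eqref{eq_anti} twice gives
\[
  a^2(x\ast y)=LMx\ast MLy .
\]
Therefore $ML\in\mathcal N$, with $U=a^2(LM)^{-1}$. Its order is a power of $2$, so $ML=bI$ with $b\in\F_p$. Then also
$LM=bI$, and $b^2=a^2$.

The multiplication $x\circ y=Lx\ast y$ is isotopic to $\ast$. By Eq.~\eqref{eq_anti},
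\[
  a(x\circ y)=Ly\ast MLx=b(y\circ x).
\]
Setting $y=x\ne0$ shows that $a=b$. So $\circ$ is commutative.
\end{proof}

\begin{theorem}\label{thm_planes}
Let $n$ and $p$ be odd primes with $p>2n^4$. Up to isomorphism there are exactly $(n+1)/2$ self-dual translation
planes of order $p^n$. They are the Desarguesian plane and the planes of $\A_1,\dots,\A_{(n-1)/2}$.
\end{theorem}
\begin{proof}
By the three facts above, a self-dual translation plane is coordinatized by a semifield that is isotopic to its
opposite. By Lemmas~\ref{lem_split} and \ref{lem_opposite}, this semifield is isotopic to a commutative one. Now apply
Theorem~\ref{thm_main} and Lemma~\ref{lem_iso}.
\end{proof}

\section{Comparison to other semifields and concluding remarks}\label{sec_remarks}

The known constructions show that Theorem~\ref{thm_main} needs commutativity, a condition on $n$ and a condition on $q$.

\begin{remark}[Commutativity]
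The semifields of Nagy and Zhou \cite{NZ} exist for all $q\equiv1\pmod3$ and all $n\ge5$ coprime to $6$. Their determinant
forms split into linear factors, and they are not isotopic to fields or generalized twisted fields. Our argument does not
extend to them because of Lemma~\ref{lem_roots}. Without symmetry one only gets $B|_i=u_iv_i^T$, and the vectors $u_i$ and
$u_j$ may differ by a rational function, rather than by a sign, where their hyperplanes meet.
\end{remark}

\begin{remark}[The dimension]
Dickson's commutative semifields exist over every $\F_q$ in every even dimension $n\ge4$, and they are not isotopic to
twisted fields. The family of \cite{GK} shows that the number of classes is unbounded in $p$ already for $n=12$. Further
examples, in dimensions divisible by $3$, are given in \cite{GK26}. By Theorem~\ref{thm_char}, the determinant form of a
commutative semifield that is not isotopic to any $\A_k$ has no linear factor.
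\end{remark}

\begin{remark}[The size of the field]
For $q=3$ and odd $n\ge5$, the planar mappings $X^{10}\pm X^6-X^2$ of \cite{CM,DY} give commutative semifields that are not
isotopic to any $\A_k$ \cite{CH}. Our results still say something about such examples. Let $n$ be prime, let $q$ be any odd
prime power, and let $\P$ be commutative of dimension $n$ over $\F_q$ and not isotopic to any $\A_k$. Then $D_\P$ is
absolutely irreducible by Lemma~\ref{lem_factors} and Theorem~\ref{thm_char}. By Lemma~\ref{lem_split}, the algebra
$\P\otimes_{\F_q}\F_{q^r}$ has zero divisors as soon as $q^r>2n^4$. The bound $2n^4$ enters only through
Theorem~\ref{thm_cama}, and we do not claim that it is sharp.
\end{remark}

Two larger questions are not answered here. We do not classify the non-commutative semifields of prime dimension. Nor do we
decide whether the number of commutative semifields of odd order can grow faster than every polynomial in the order, as it
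does for even order \cite{Kantor03}. Corollary~\ref{cor_count} shows that such growth could only come from orders $p^n$ with
$n$ composite or with $p\le2n^4$.

\end{document}
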